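# Algebra-valued states and real probability: completeness and decidability for nested probability logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the standard completeness problem and the decision problem for MV-algebras with an internal state, the algebras of nested Łukasiewicz probability logic. The state axioms are incomplete for real-valued probability, and no finite set of sound axioms and rules completes them. They are nevertheless decidable, and complete for models with finitely many worlds whose weights are monotone linear maps. With one additional connective, real-valued probability has a finite complete axiomatization.

## 1. Introduction

Georgescu and Mureşan [GM] replace the codomain $[0,1]$ of a state by an abstract algebra. Their aim is a foundation for probabilistic many-valued logics, and they end by asking for completeness theorems. The underlying question is whether the algebraic axioms for a state capture the laws of real probability. We answer it for the logic in which probability statements may be nested.

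An **SMV-algebra** [FM1] is an MV-algebra with an *internal state*, that is, an operation $\sigma$ satisfying
$$\sigma0=0,\qquad \sigma\neg x=\neg\sigma x,\qquad \sigma(x\oplus y)=\sigma x\oplus\sigma(y\ominus(x\odot y)),$$
$$\sigma(\sigma x\oplus\sigma y)=\sigma x\oplus\sigma y.$$
Internal states are exactly the generalized Bosbach states of type II that retract an MV-algebra onto a subalgebra (Section 8). The variety $\mathsf{SMV}$ algebraizes Flaminio and Montagna's logic SFP(Ł,Ł). Theorems correspond to identities, and derivations from finitely many premises correspond to quasi-identities.

A **real model** is an SMV-algebra whose image $\sigma(A)$ is isomorphic to a subalgebra of the real interval $[0,1]$. The main examples are algebras of random variables, where $\sigma f$ is the constant $\int f\,d\mu$. For a probability vector $p$, with zero entries allowed, let
$$M(p)=[0,1]^n,\qquad \sigma f=\text{the constant }\textstyle\sum_jp_jf_j.$$
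Let $\mathsf R$ be the variety generated by the real models. The *standard completeness problem* asks whether $\mathsf{SMV}=\mathsf R$.

### Previous results

- Without nesting, real-valued completeness holds for Boolean events (Hájek, Godo and Esteva [HGE]), finite-valued events (Flaminio and Godo [FG]), and infinite-valued events (Flaminio [F]). Cintula and Noguera [CN] give a general completeness theorem for two-layer logics.
- With nesting, Flaminio and Montagna [FM1, FM2] proved algebraic completeness, compared the algebraic and real semantics, and obtained PSPACE bounds for the latter. They left standard completeness open.
- Dvurečenskij, Kowalski and Montagna [DKM] proved standard completeness in the special case where $\sigma$ is an endomorphism.
- Lucas and Mio [LM] proved decidability for modal Riesz spaces. There the operator need not be a retraction onto a subalgebra.

I know of no earlier solution of the standard completeness problem, and of no decision procedure for the identities of $\mathsf{SMV}$. This account of the literature is from memory.

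### New results

**Theorem A (incompleteness).**

1. The law $\sigma(x\odot\sigma y)\le\sigma(y\wedge\sigma x)$ holds in $\mathsf R$ and fails in $\mathsf{SMV}$.
2. Every first-order sentence true in all real models is true in some SMV-algebra outside $\mathsf R$. Thus no finite system of axioms and rules, sound in every real model, derives all valid formulas.
3. $\mathsf R$ cannot be axiomatized by any set of identities, even an infinite one, in finitely many variables.

**Theorem B (semantics and decidability).** A quasi-identity that fails in $\mathsf{SMV}$ fails in an SMV-algebra whose MV-reduct is a finite product of chains. The number of chains is at most linear in the length of the quasi-identity. The universal theory of $\mathsf{SMV}$ is decidable. In particular, theoremhood and finite consequence in SFP(Ł,Ł) are decidable.

**Theorem C (a complete calculus).** Expand each $M(p)$ by the operation $x*y=\sigma(x)\cdot y$. The quasi-identities of these algebras are axiomatized by the SMV axioms and the finite list (P1)–(P5) in Section 6. The $*$-free quasi-identities so derived are exactly those of the real models.

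**Theorem D (complexity).** The equational theory of $\mathsf R$ is $\forall\mathbb R$-complete. That of every variety between $\mathsf R$ and $\mathsf{SMV}$ is $\forall\mathbb R$-hard.

Here $\forall\mathbb R$ is the class of problems reducible in polynomial time to the universal theory of the real field.

## 2. Preliminaries

All $\ell$-groups are abelian. For an ordered field $k$, a *$k$-chain* is a totally ordered $k$-vector space. A *monotone map* between $k$-chains is an order-preserving linear map. We use the following standard facts.

**(F1)** [CDM, G] An interval $[0,u]$ of an $\ell$-group is an MV-algebra, with
$$x\oplus y=(x+y)\wedge u,\quad \neg x=u-x,\quad x\odot y=(x+y-u)\vee0,\quad x\ominus y=(x-y)\vee0.$$
Every MV-algebra arises this way with $u$ a strong unit, usually written $1$. A subalgebra generates an $\ell$-subgroup having that subalgebra as its unit interval. This subgroup is totally ordered if the subalgebra is. A map from the unit interval to an abelian group that is *additive* (preserves sums $x+y\le1$) extends uniquely to a group homomorphism. For every integer affine form $f$, the truncation $(f\vee0)\wedge1$ is given by an MV-term.

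**(F2)** [BKW] Every vector lattice over $k$ is a subdirect product of $k$-chains. In an $\ell$-group, every nonzero element lies outside some minimal prime $\ell$-ideal. If $P$ is a minimal prime and $0\le f\in P$, then $f\wedge g=0$ for some positive $g\notin P$.

**(F3)** [G] On an $\ell$-group with strong unit, the positive unital homomorphisms to $\mathbb R$ form the closed convex hull of the compact set of unital $\ell$-homomorphisms to $\mathbb R$.

**(F4)** The theory of nonzero $k$-chains is complete and eliminates quantifiers. The theorems of Farkas, Minkowski–Weyl and Carathéodory on polyhedral cones hold over every ordered field. By Tarski's theorem, an existential sentence true in some ordered field is true in $\mathbb R$.

The SMV axioms say exactly that **$\sigma$ is an additive retraction onto a subalgebra**. Indeed, for $x+y\le1$ the third axiom gives $\sigma(x+y)=\sigma x\oplus\sigma y$. So $\sigma$ preserves order, $\sigma y\le\neg\sigma x$, and the sum is not truncated. The remaining axioms make $\sigma$ a retraction onto a subalgebra. For the converse, use $x\oplus y=x+(y-x\odot y)$.

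Thus an SMV-algebra $A$ gives a unital $\ell$-group $G$ and a positive projection $E:G\to H$ extending $\sigma$, where $H$ is the $\ell$-subgroup generated by $\sigma(A)$. We keep this notation.

Since $s=t$ is equivalent to $(s\ominus t)\vee(t\ominus s)=0$, we write quasi-identities as
$$t_1=0,\dots,t_r=0\ \Longrightarrow\ t_0=0.$$
Given a refuting assignment, let $B$ be the finite set consisting of $0$, $1$ and the values of all subterms. Let $b>0$ be the value of $t_0$. A map on $B$ *transports the refutation* if it preserves the constants and the operations used in evaluating the subterms, and does not send $b$ to $0$.

**Lemma 2.1.** A quasi-identity that fails in $\mathsf{SMV}$ fails in an algebra whose image $\sigma(A)$ is a nontrivial chain. Every such algebra has a real model as a quotient.

*Proof.* Since $|\sigma x-\sigma y|\le\sigma|x-y|$, every $\sigma$-closed MV-ideal defines a congruence. If $\sigma(A)$ is not a chain, it contains nonzero $c,d$ with $c\wedge d=0$. The MV-ideals generated by $c$ and $d$ are $\sigma$-closed and meet trivially. Hence subdirectly irreducible algebras have chain image, which proves the first assertion.

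For the second, factor by the ideal of elements lying below an infinitesimal of $\sigma(A)$. The new image is an Archimedean chain. ∎

**Lemma 2.2.** A quasi-identity with $l$ subterms that fails in a real model fails in some $M(p)$ with at most $l+4$ worlds.

*Proof.* Identify $H$ with a subgroup of $\mathbb R$. By (F3) and Carathéodory's theorem, $E=\sum_{j=1}^np_j\chi_j$ on $B$, where $n\le|B|+1$ and the $\chi_j:G\to\mathbb R$ are unital $\ell$-homomorphisms. Each $\chi_j$ preserves comparisons with rationals, so it is the identity on $H$.

Choose an $\ell$-homomorphism from $G$ to a $\mathbb Q$-chain that does not annihilate $b$. It is injective on the Archimedean group $H$. By quantifier elimination over $H$, there is therefore a map $\chi_0:B\to[0,1]$ that preserves the MV-operations within $B$, fixes $B\cap H$, and satisfies $\chi_0(b)>0$. Put $p_0=0$. Then $a\mapsto(\chi_j(a))_{j=0}^n$ transports the refutation. ∎

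In particular, the algebras $M(p)$ generate $\mathsf R$.

## 3. Proof of Theorem A

Define the terms
$$L(x,y)=\sigma(x\odot\sigma y),\qquad U(x,y)=\sigma(x\wedge\sigma y).$$
For real $a,c\in[0,1]$ we have $a\odot c\le ac\le a\wedge c$. Hence, in every $M(p)$,
$$L(x,y)\le\sigma x\cdot\sigma y\le U(x,y).\tag{1}$$

Let $H$ be a $\mathbb Q$-chain, let $u>0$ in $H$, and let $T_1,\dots,T_n:H\to H$ be monotone maps whose sum is the identity. Define
$$A(H;T_1,\dots,T_n)=[0,u]^n,\qquad \sigma f=\text{the constant }\textstyle\sum_jT_jf_j.$$
This $\sigma$ is an additive retraction onto the constants, so we have an SMV-algebra. Let $e_j$ have entry $u$ at $j$ and $0$ elsewhere. Then
$$\sigma e_j=T_ju,\qquad L(e_j,y)=U(e_j,y)=T_j(\sigma y).\tag{2}$$

### Part 1

The law $L(x,y)\le U(y,x)$ holds in $\mathsf R$ by (1). Take $H=\mathbb Q^2$, ordered lexicographically, with $u=(1,0)$ and
$$T_1(a,b)=(a/3,b),\qquad T_2(a,b)=(a/3,a),\qquad T_3(a,b)=(a/3,-a).$$
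These maps are monotone and sum to the identity. By (2),
$$L(e_1,e_2)=T_1T_2u=(1/9,1)>(1/9,1/3)=T_2T_1u=U(e_2,e_1).$$

### Part 2

Fix a transcendental $p\in(0,1)$. Let $H=\mathbb R^2$, ordered lexicographically, with $u=(1,0)$. For $0<q<p$ put
$$T_q(a,b)=(pa,qb),\qquad C_q=A(H;T_q,\mathrm{id}-T_q).$$

First, $C_q\notin\mathsf R$. Choose positive integers $m,n$ with $q<m/n<p$. By (1), every $M(p')$ satisfies
$$(n\sigma x-m)^+\wedge\bigl(m\sigma y-nU(x,y)\bigr)^+\wedge1=0,$$
which is an SMV-identity by (F1). In $C_q$, take $x=e_1$ and let $y$ be the constant $(0,1)$. The two bracketed expressions become $(np-m,0)$ and $(0,m-nq)$. Both are positive, so the identity fails.

Now let $q_r$ increase to $p$, and take a nonprincipal ultraproduct of the $C_{q_r}$. It has the form $A(H^*;T,\mathrm{id}-T)$.

Suppose $f\in\mathbb Q[Z]$ and $f(p)>0$. For large $r$, the map $f(T_{q_r})=\operatorname{diag}(f(p),f(q_r))$ is an order automorphism. Hence so is $f(T)$. Since $p$ is transcendental, this makes $H^*$ a chain over the ordered field $\mathbb Q(p)$, with $p$ acting as $T$.

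By (F4), $(H^*,u)$ and $(\mathbb R,1)$ are elementarily equivalent as $\mathbb Q(p)$-chains with a distinguished positive element. The ultraproduct and $M(p,1-p)$ are defined in these two structures by the same formulas, so they are elementarily equivalent too. By Łoś's theorem, every sentence true in $M(p,1-p)$ holds in some $C_{q_r}$.

For the assertion about calculi, apply this to the conjunction of the quasi-identities expressing the axioms and rules.

### Part 3

We construct an obstruction that no subalgebra with few generators detects. This general strategy is familiar from Scott and Suppes's work on measurement and Isbell's work on ordered rings.

Fix $N\ge2$. Take variables $x,y$ and $v_i,w_i$ for $0\le i<N$. Abbreviate $v_N=\sigma v_0\oplus\sigma v_0$ and $w_N=\sigma w_0\oplus\sigma w_0$. Consider the identity
$$\neg v_N\wedge\bigwedge_{i<N}\bigl(L(y,v_i)\ominus U(x,v_{i+1})\bigr)\wedge\bigwedge_{i<N}\bigl(L(x,w_{i+1})\ominus U(y,w_i)\bigr)=0.\tag{$Z_N$}$$

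**Step 1: $Z_N$ holds in $\mathsf R$.** Suppose all the terms in the meet are positive in some $M(p)$. Write $\alpha=\sigma x$, $\beta=\sigma y$, $a_i=\sigma v_i$ and $b_i=\sigma w_i$. Then $a_N=2a_0$ and $b_N\le2b_0$. By (1),
$$\beta a_i>\alpha a_{i+1},\qquad \alpha b_{i+1}>\beta b_i\qquad(i<N).$$
These relations force all the numbers involved to be positive. Multiplying the first family gives $(\beta/\alpha)^N>2$. Multiplying the second gives $(\beta/\alpha)^N<2$, a contradiction.

**Step 2: an algebra refuting $Z_N$.** Let $\theta=2^{1/N}$, which has degree $N$ over $\mathbb Q$. For $0\le i\le N$ put $a_i=\theta^i/8$ and $b_i=\pi\theta^i/8$. These numbers lie in $(0,1)$. Those with $i<N$ form a $\mathbb Q$-basis of
$$X=\mathbb Q(\theta)+\pi\mathbb Q(\theta).$$
Define a $\mathbb Q$-linear map $\varphi:X\to\mathbb R$ by $\varphi(a_i)=1$ and $\varphi(b_i)=-1$ for $i<N$.

Order $H=X\times\mathbb R\times\mathbb R$ lexicographically, put $u=(1,0,0)$, and set
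$$T_1(a,b,c)=(0,a,0),\qquad T_2(a,b,c)=(0,\theta a,\varphi(a)),\qquad T_3=\mathrm{id}-T_1-T_2.$$
Checking the cases $a>0$ and $a=0$ shows that these maps are monotone. Let $A_N=A(H;T_1,T_2,T_3)$.

Take $x=e_1$, $y=e_2$, and the constants $v_i=(a_i,0,0)$ and $w_i=(b_i,0,0)$. By (2), all $2N$ differences in $Z_N$ equal $(0,0,1)$. Also $\neg v_N=(3/4,0,0)$. So $A_N$ refutes $Z_N$.

**Step 3: removing $\varphi$ on small subspaces.** Let $Y\subseteq X$ be a $\mathbb Q$-subspace with $\dim Y<N$. We claim that there is a $\mathbb Q$-linear $D:\mathbb R\to\mathbb R$ with
$$D(1)=0,\qquad \varphi(a)=\theta D(a)-D(\theta a)\quad(a\in Y).\tag{3}$$

Let $\mathbb R$ act on the second factor of each tensor product, and consider the $\mathbb R$-linear map
$$\Delta:Y\otimes_{\mathbb Q}\mathbb R\to\mathbb R\otimes_{\mathbb Q}\mathbb R,\qquad a\otimes\lambda\mapsto a\otimes\theta\lambda-\theta a\otimes\lambda.$$
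Suppose $0\ne\sum y_i\otimes\lambda_i\in\ker\Delta$, with the $\lambda_i$ linearly independent over $\mathbb Q$. Then
$$\sum\theta y_i\otimes\lambda_i=\sum y_i\otimes\theta\lambda_i.$$
Apply to the second factor rational functionals dual to the $\lambda_i$. This shows that each $\theta y_i$ lies in the rational span of the $y_j$. That span is then a nonzero $\mathbb Q(\theta)$-subspace of $Y$, contradicting $\dim Y<N$.

So $\Delta$ is injective. The functional $a\otimes\lambda\mapsto\varphi(a)\lambda$ therefore equals $\widetilde D\circ\Delta$ for some $\mathbb R$-linear functional $\widetilde D$. The map $D(a)=\widetilde D(a\otimes1)$ satisfies the second equation of (3). Replacing $D(a)$ by $D(a)-aD(1)$ gives both.

**Step 4: small subalgebras lie in $\mathsf R$.** Order $\mathbb R[\eta]$ and $K=\mathbb R[\eta]/(\eta^4)$ by the sign of the lowest nonzero coefficient. On both, use the unit $1$ and the operators of multiplication by
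$$\eta^2,\qquad\theta\eta^2,\qquad1-(1+\theta)\eta^2.$$
The resulting algebra over $\mathbb R[\eta]$ belongs to $\mathsf R$. Indeed, a refutation of an identity involves finitely many polynomial signs, so it survives substitution of a small positive real for $\eta$. The algebra over $K$ is a homomorphic image of it, and also belongs to $\mathsf R$.

Suppose $3m+1<N$, and take any $m$ elements of $A_N$. Let $Y$ be spanned by $1$ and the first components of their $3m$ coordinates. The subalgebra they generate lies in $A(H_Y;T_1,T_2,T_3)$, where $H_Y=Y\times\mathbb R\times\mathbb R$. With $D$ as in (3), define
$$J:H_Y\to K,\qquad J(a,b,c)=a+D(a)\eta+b\eta^2+(D(b)+c)\eta^3.$$
This is a unital order embedding of groups. Moreover,
$$JT_1(a,b,c)=a\eta^2+D(a)\eta^3=\eta^2J(a,b,c),$$
$$JT_2(a,b,c)=\theta a\eta^2+(D(\theta a)+\varphi(a))\eta^3=\theta\eta^2J(a,b,c).$$
So the subalgebra embeds in the algebra over $K$ and belongs to $\mathsf R$.

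Thus $A_N$ satisfies every $m$-variable identity of $\mathsf R$ but refutes $Z_N$. Since $m$ is arbitrary, Theorem A follows. ∎

## 4. Models with finitely many worlds

A *point* of a vector lattice $G$ over $k$ is a linear lattice homomorphism $\chi$ from $G$ to a $k$-chain. Let $V\subseteq G$ be a subspace of finite dimension $d$, and let $F\subseteq V$ be finite. Call a functional $\lambda:V\to k$ *$(\chi,F)$-admissible* if
$$f\in F,\ \chi(f)\ge0\quad\Longrightarrow\quad\lambda(f)\ge0.$$

**Lemma 4.1.**

1. Let $H$ be a nonzero $k$-chain, and let $S:V\to H$ be linear and nonnegative on $V\cap G_+$. Then $S=\sum_{j=1}^d\lambda_j(\cdot)h_j$, where $h_j\in H_+$ and each $\lambda_j$ is $(\chi_j,F)$-admissible for some point $\chi_j$.
2. If $0<b\in V$, then $\lambda(b)>0$ for some point $\chi$ and some $(\chi,F)$-admissible $\lambda$.

*Proof.* The $(\chi,F)$-admissible functionals form a polyhedral cone $C_\chi$, and only finitely many such cones occur. By Farkas's lemma, the dual of $C_\chi$ is generated by $\{f\in F:\chi(f)\ge0\}$. In particular, $\chi$ is nonnegative on this dual. If $\chi(b)>0$, then $-b$ is not in the dual. This proves (2).

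The dual of $C=\sum_\chi C_\chi$ has finitely many generators $g_i$. Every point is nonnegative on them, so $g_i\in G_+$ by (F2). Let $\Lambda$ consist of $0$ and finite generating sets of the cones $C_\chi$. Duality and Carathéodory's theorem give the following statement:

> Every linear map $V\to k$ that is nonnegative on all the $g_i$ equals $\sum_{j=1}^d\lambda_j(\cdot)h_j$ for some $\lambda_j\in\Lambda$ and $h_j\ge0$.

In coordinates, this is a first-order sentence about the $k$-chain $k$. By (F4) it holds with $H$ as the target. Apply it to $S$. ∎

A **diagram** consists of $\mathbb Q$-chains $W\subseteq W'$ and $V_1,\dots,V_n$, an element $0<u\in W$, and monotone maps
$$\iota_j:W\to V_j,\qquad S_j:V_j\to W',\qquad\text{with}\quad\sum_jS_j\iota_jw=w\quad(w\in W).$$
Write $\iota w=(\iota_jw)_j$ and $Sv=\sum_jS_jv_j$. The MV-algebra $\prod_j[0,\iota_ju]$ carries the partial operation
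$$\sigma v=\iota Sv,\qquad\text{defined when }Sv\in W.$$

Call the diagram *closed* if $W=W'$. In that case $\sigma$ is an additive retraction onto the subalgebra $\iota[0,u]$, so we obtain an SMV-algebra. The indices $j$ are its worlds and the maps $S_j$ are its weights.

A diagram *refutes* a quasi-identity if its partial algebra has a refuting assignment under which all subterms are defined.

**Lemma 4.2.** A quasi-identity with $l$ subterms that fails in $\mathsf{SMV}$ is refuted by a diagram of finite-dimensional spaces with at most $l+2$ worlds.

*Proof.* By Lemma 2.1, we may assume that $H$ is totally ordered and nonzero. Tensor $G$, $H$ and $E$ with $\mathbb Q$. Put $V=\operatorname{span}B$, $d=\dim V\le l+1$, $W=V\cap H$ and $u=1$.

For each finite $F\subseteq V$, Lemma 4.1 gives points $\chi_{j,F}$ and linear maps $R_{j,F}:V\to H$, for $1\le j\le d$. The maps sum to $E|_V$, and $R_{j,F}(f)\ge0$ whenever $f\in F$ and $\chi_{j,F}(f)\ge0$.

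Take ultraproducts along an ultrafilter containing all the sets $\{F:f\in F\}$. We obtain points $\chi_j$ of $G$ and maps $R_j:V\to H^*$ into an ultrapower of $H$, such that
$$\sum_jR_j=E|_V,\qquad \chi_j(f)\ge0\Rightarrow R_j(f)\ge0\quad\text{for all }f\in V.$$
Hence $R_j=S_j\chi_j$ for a monotone map $S_j$ on $V_j=\chi_j(V)$.

Add a point $\chi_0$ with $\chi_0(b)>0$, and put $V_0=\chi_0(V)$ and $S_0=0$. Let $\iota_j=\chi_j|_W$, and let $W'\subseteq H^*$ be spanned by $W$ and the images of the $S_j$. Since $E$ fixes $W$, this is a diagram.

The map $a\mapsto(\chi_j(a))_j$ preserves the MV-operations on $B$. If $a,\sigma a\in B$, then $\sum_jS_j\chi_j(a)=\sigma a\in W$, so it also preserves this instance of $\sigma$. It therefore transports the refutation. ∎

**Lemma 4.3.** Every diagram of finite-dimensional spaces extends to a closed diagram with the same worlds.

*Proof.* Suppose two subsets of a $\mathbb Q$-chain satisfy $X\le Y$ elementwise. By compactness, we can adjoin an element $z$ with $X\le z\le Y$. This has two consequences for finite-dimensional spaces.

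(a) *A monotone map $\kappa$ extends to any larger chain, after enlarging its target.* For a new vector $h$, choose its image between $\{\kappa a:a<h\}$ and $\{\kappa a:a>h\}$.

(b) *The Hahn–Banach theorem holds, after enlarging the target.* Let $\psi$ be linear and dominated by a chain-valued sublinear map $\rho$. For a new vector $y$, choose its image $z$ so that
$$\psi(x)-\rho(x-y)\le z\le\rho(x'+y)-\psi(x')$$
for all $x,x'$ in the old domain. Sublinearity makes these bounds compatible.

In both cases the enlarged target can be kept finite-dimensional.

Now take a diagram. On $W^n$ we have
$$\psi(w_1,\dots,w_n):=\sum_jS_j\iota_jw_j\le\max_jw_j.$$
By (b), extend $\psi$ to $\psi':(W')^n\to W''$, where $W''\supseteq W'$ and $\psi'\le\max$. Write $\psi'(h_1,\dots,h_n)=\sum_jT_jh_j$. The bound shows that each $T_j$ is monotone. Applied to $\pm(h,\dots,h)$, it gives $\sum_jT_jh=h$.

By (a), extend each $\iota_j$ to a monotone map $\kappa_j:W'\to K_j$, where $K_j\supseteq V_j$. Give $V'_j=W''\times K_j$ the lexicographic order, and embed $V_j$ in it by $v\mapsto(S_jv,v)$. This is an order embedding. Define
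$$\iota'_jh=(T_jh,\kappa_jh),\qquad S'_j(z,v)=z.$$
These maps are monotone, extend $\iota_j$ and $S_j$, and satisfy $\sum_jS'_j\iota'_jh=h$ for $h\in W'$.

We have extended the diagram on $W\subseteq W'$ to one on $W'\subseteq W''$. Repeat this countably many times and take the union, which is closed. ∎

Lemmas 4.2 and 4.3 prove the semantic part of Theorem B. They also show that **a quasi-identity fails in $\mathsf{SMV}$ if and only if a finite-dimensional diagram refutes it**.

## 5. Decidability

A finite-dimensional rational space can carry uncountably many orders, so diagrams cannot be enumerated directly. The next lemma supplies finite certificates.

**Lemma 5.1.** Consider inputs consisting of finitely many spaces $\mathbb Q^d$, rational linear maps between them, and nonzero vectors in them. The following property is recursively enumerable: the spaces can be made into $\mathbb Q$-chains so that all the given maps are monotone and all the given vectors are positive.

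*Proof.* **Describing orders.** The convex subspaces of a finite-dimensional $\mathbb Q$-chain form a flag
$$0=X_0\subset X_1\subset\dots\subset X_r=X$$
with Archimedean successive quotients. By Hölder's theorem, there are $\mathbb Q$-linear maps $f_i:X_i\to\mathbb R$ with kernel $X_{i-1}$, such that each $x\in X_i\setminus X_{i-1}$ has the sign of $f_i(x)$. Conversely, any such data define an order.

Once a basis of $X_i/X_{i-1}$ is fixed, $f_i$ is specified by a block of real numbers. The kernel condition says that this block is linearly independent over $\mathbb Q$.

Every monotone $\psi:X_i\to\mathbb R$ is a nonnegative multiple of $f_i$. To see this, fix $e$ with $f_i(e)>0$. For rationals $q<f_i(x)/f_i(e)<q'$ we have $qe<x<q'e$, and hence $q\psi(e)\le\psi(x)\le q'\psi(e)$.

Let $Y$ be another chain, with flag $(Y_j)$ and functionals $(g_j)$. A linear map $T:X\to Y$ is monotone if and only if, for each $i$, either $TX_i=0$ or there is a $j$ such that
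$$TX_i\subseteq Y_j,\qquad g_jT|_{X_i}=c\,f_i\quad\text{for some real }c>0.\tag{4}$$
Sufficiency follows from the description of signs. For necessity, take the least $j$ with $TX_i\subseteq Y_j$, and apply the preceding paragraph to the nonzero monotone map $g_jT|_{X_i}$.

We can enumerate all rational flags, bases and choices of indices in (4). For each choice, what remains is a finite system of rational polynomial equations and strict inequalities in real unknowns, together with the requirement that certain blocks be linearly independent over $\mathbb Q$.

**Certifying solutions.** Let $\tau_i=\exp(\sqrt{p_i})$, where $p_i$ is the $i$th prime. These numbers are uniformly computable. By the Lindemann–Weierstrass theorem, they are algebraically independent. We claim that a solvable system has a solution in a finite real extension of some $\mathbb Q(\tau_1,\dots,\tau_s)$.

Write the field generated by a solution as $\mathbb Q(t_1,\dots,t_s,\alpha)$. Here the $t_i$ are algebraically independent, and $\alpha$ has minimal polynomial $m(t,Z)$ over $\mathbb Q(t)$. The root $\alpha$ is simple. So for $t'$ close to $t$, the polynomial $m(t',Z)$ has a real root $\alpha'$ close to $\alpha$.

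Choose $t'\in(\tau_1,\dots,\tau_s)+\mathbb Q^s$. Then $t\mapsto t'$, $\alpha\mapsto\alpha'$ defines a field isomorphism. It preserves the equations and linear independence over $\mathbb Q$. If $t'$ is close enough to $t$, it also preserves the finitely many strict inequalities. This proves the claim.

Such extensions can be enumerated by listing an irreducible polynomial over $\mathbb Q(\tau_1,\dots,\tau_s)$ and one of its real roots, using the classical factorization and Sturm algorithms. A proposed solution in such an extension can be checked effectively:

- Equations are checked by reduction modulo the minimal polynomial.
- Rational linear independence is checked by clearing denominators and comparing coefficients.
- Signs of nonzero elements are checked by numerical approximation.

A search through all these data terminates exactly on the solvable inputs. ∎

**End of the proof of Theorem B.** Given a quasi-identity, enumerate all candidates for the rational data of a refuting diagram. These data consist of:

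- the dimensions, the vector $u$, and matrices for the injection $W\to W'$ and the maps $\iota_j,S_j$;
- a vector in $\prod_jV_j$ for each subterm;
- for each occurrence of $\oplus$ and each world, a choice of which argument attains the minimum defining $\oplus$.

The required linear equations, injectivity, and the nonvanishing of $u$ and of the conclusion can be checked directly. The remaining requirements say that certain maps are monotone and certain vectors are nonnegative. After discarding zero vectors, Lemma 5.1 applies. By Section 4, the quasi-identities that fail in $\mathsf{SMV}$ are therefore recursively enumerable.

The valid ones are recursively enumerable because $\mathsf{SMV}$ is finitely axiomatized. Running both searches decides validity, as in McKinsey's classical method.

Finally, every universal sentence is a conjunction of clauses $\Phi\Rightarrow\bigvee_i\varepsilon_i$, where $\Phi$ is a conjunction of equations and the $\varepsilon_i$ are equations. Such a clause holds in a variety exactly when some $\Phi\Rightarrow\varepsilon_i$ does, as one sees by taking a product of counterexamples. ∎

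## 6. A finite complete calculus

Add a binary operation $*$ and the following axioms.

- **(P1)** $x*y=\sigma x*y$, $\quad1*y=y$, $\quad x*1=\sigma x$.
- **(P2)** $x*(y\ominus z)=(x*y)\ominus(x*z)$, $\quad(\sigma x\ominus\sigma y)*z=(x*z)\ominus(y*z)$.
- **(P3)** $\sigma(x*y)=x*\sigma y=y*\sigma x$.
- **(P4)** $(x*y)*z=x*(y*z)$.
- **(P5)** $x*y=0\ \Rightarrow\ \sigma x\wedge y=0$.

Axiom (P3) contains the classical averaging identity for conditional expectation. Rule (P5) adapts the zero-divisor rule of Montagna and of Horčík and Cintula for MV-algebras with product. As I recall, products and internal states are already combined in [FM1].

**Proof of Theorem C.** The axioms hold in every $M(p)$. Conversely, suppose a quasi-identity fails in an SMV-algebra satisfying them. We transport the refutation to some $M(p)$.

**Step 1: a module structure.** By (P2), the restriction of $*$ to $\sigma(A)\times A$ preserves zero and order in each variable. It also preserves differences of comparable elements, so it is additive in each variable. By (F1), it extends to a biadditive product $H\times G\to G$ with $H_+G_+\subseteq G_+$.

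By (P1), (P3) and (P4), $H$ is a commutative unital ring, $G$ is an $H$-module, and $E$ is $H$-linear.

Let $h\in H_+$, and choose an integer $m$ with $h\le m$. Then $0\le hg\le mg$ for $g\ge0$. Hence multiplication by $h$ preserves disjointness and is a lattice homomorphism. The same bound shows that every $\ell$-ideal is a submodule. Applying (P5) to $h\wedge1$ and $g\wedge1$ gives
$$hg=0\ \Rightarrow\ h\wedge g=0\qquad(h\in H_+,\ g\in G_+).\tag{5}$$

**Step 2: an ordered field.** Choose a minimal prime $P$ of $G$ with $b\notin P$. We claim that
$$h\in H_+\setminus P,\quad f\in G_+\setminus P\quad\Longrightarrow\quad hf\notin P.\tag{6}$$
Otherwise, (F2) gives a positive $g\notin P$ with $g\wedge hf=0$. Then $h(g\wedge f)\le mg\wedge hf=0$. By (5), $h\wedge g\wedge f=0$, contradicting primeness.

Put $Q=P\cap H$. By (6), $H/Q$ is a totally ordered domain. Let $k$ be its ordered field of fractions. Define
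$$I=\{g\in G:\ h|g|\le q\text{ for some }h\in H_+\setminus Q,\ q\in Q\}.$$
Since $H_+\setminus Q$ is closed under multiplication, $I$ is an $\ell$-ideal. It has these properties:

- $I\subseteq P$, by (6).
- $QG\subseteq I$, because $1$ is a strong unit.
- If $hg\in I$ with $h\in H_+\setminus Q$, then $g\in I$.
- $E(I)\subseteq Q$, because $h|g|\le q$ implies $hE|g|\le q$, and (6) applies.

Thus $G/I$ is a torsion-free $H/Q$-module on which strictly positive scalars act as injective lattice homomorphisms. Its module of fractions $\overline G$ is a vector lattice over $k$ containing $G/I$. The map $E$ induces a positive $k$-linear functional $\overline E:\overline G\to k$ with $\overline E(1)=1$. We have
$$\overline b>0,\qquad \overline{\sigma a}=\overline E(\overline a)\,1,\qquad \overline{a*a'}=\overline E(\overline a)\,\overline{a'}.\tag{7}$$

**Step 3: a finite probability space.** Let $V$ be the $k$-span of the image $\overline B$ of $B$. Let $F$ consist of the following elements and their negatives:

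- $a$ and $1-a$, for $a\in\overline B$;
- $a+a'-1$ and $c-a-a'$, whenever $c=a\oplus a'$ in $\overline B$.

At any point $\chi$, either $\chi(a+a')\le\chi(1)$ and $\chi(c)=\chi(a+a')$, or $\chi(a+a')\ge\chi(1)$ and $\chi(c)=\chi(1)$. Hence every $(\chi,F)$-admissible $\lambda$ satisfies
$$0\le\lambda(a)\le\lambda(1),\qquad\lambda(c)=\min\{\lambda(a)+\lambda(a'),\lambda(1)\}.$$
If $\lambda\neq0$, then $\lambda(1)>0$. After rescaling to $\lambda(1)=1$, it preserves the MV-operations within $\overline B$.

By Lemma 4.1(1), $\overline E|_V=\sum_{j\ge1}p_j\lambda_j$ for finitely many such normalized functionals, with $p_j\in k_+$. Evaluating at $1$ gives $\sum p_j=1$. By Lemma 4.1(2), there is another such functional $\lambda_0$ with $\lambda_0(\overline b)>0$. Give it weight $p_0=0$.

By (7) and $k$-linearity, the map $a\mapsto(\lambda_j(\overline a))_j$ transports the refutation to the algebra $M(p)$ formed over $k$. The existence of a refutation with this number of worlds is an existential sentence about ordered fields. By (F4), it holds in $\mathbb R$.

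The assertion about $*$-free quasi-identities now follows from Lemma 2.2. ∎

By Theorem A(2), some enlargement of the language is necessary for such a finite axiomatization.

## 7. Proof of Theorem D

By Lemma 2.2, failure of an identity in $\mathsf R$ is expressed by an existential sentence of polynomial size over the reals. Use one unknown for each weight and one for each subterm at each world. This gives the upper bound.

For hardness we use two published results.

- Given a prescribed nonzero orientation for each triple from $\{1,\dots,n\}$, it is $\exists\mathbb R$-complete to decide whether $n$ points in the plane realize these orientations (Mnëv [M]; see also Shor [S]).
- There is an integer $c\ge1$ such that every realizable instance has a realization with integer coordinates in $[0,K]$, where $K=2^{2^{cn}}$ (Goodman, Pollack and Sturmfels [GPS]).

Order each triple $(i,j,l)$ so that its prescribed orientation is positive. For points $(\xi_i,\zeta_i)$, the requirement is
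$$\xi_i\zeta_j+\xi_j\zeta_l+\xi_l\zeta_i>\xi_j\zeta_i+\xi_l\zeta_j+\xi_i\zeta_l.\tag{8}$$
Let $t$ be the meet, over these triples, of
$$\bigl(L(x_i,y_j)\oplus L(x_j,y_l)\oplus L(x_l,y_i)\bigr)\ominus\bigl(U(x_j,y_i)\oplus U(x_l,y_j)\oplus U(x_i,y_l)\bigr).$$
Put $m=cn+2$ and
$$t'=(t\ominus\sigma z_m)\wedge(\sigma z_0\ominus\neg\sigma z_0)\wedge\bigwedge_{r<m}\bigl(\sigma z_{r+1}\ominus U(z_r,z_r)\bigr).$$
With balanced bracketing of the meets, this term has polynomial size even when $\wedge$ is expanded in terms of $\oplus$ and $\neg$.

Suppose the instance is realizable. Scale an integer realization by $1/(2K)$. Both sides of (8) are then at most $3/4$, and their difference is at least $1/(4K^2)>2^{-2^m}$. By continuity, we can choose $\gamma_r\in(0,1)$ with
$$\gamma_0>1/2,\qquad\gamma_{r+1}>\gamma_r^2,\qquad\gamma_m<1/(4K^2).$$
On a finite probability space, take $\{0,1\}$-valued $x_i,y_i,z_r$ with expectations $\xi_i,\zeta_i,\gamma_r$. For these, both inequalities in (1) are equalities, so $t'>0$. Thus $t'=0$ fails in $\mathsf R$.

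Conversely, suppose $t'=0$ fails in $\mathsf{SMV}$. By Lemma 2.1, it fails in an algebra with chain image. There we have
$$t\ge\sigma z_m,\qquad\sigma z_0\ge\neg\sigma z_0,\qquad\sigma z_{r+1}\ge U(z_r,z_r).$$
These inequalities pass to a real quotient. By Lemma 2.2, applied with conclusion $1=0$, they can be satisfied in some $M(p)$. There (1) gives $t\ge\sigma z_m\ge2^{-2^m}>0$. In particular, none of the sums of $U$-terms is truncated. By (1) again, the points $(\sigma x_i,\sigma y_i)$ satisfy (8).

So in every variety between $\mathsf R$ and $\mathsf{SMV}$, the identity $t'=0$ holds exactly when the instance is not realizable. ∎

## 8. Generalized Bosbach states on residuated lattices

We return to the setting of [GM]. A map $s$ between residuated lattices that preserves $0$ and $1$ is a state

- of **type I** if $s(a\to b)=s(a\vee b)\to s(b)$;
- of **type II** if $s(a\vee b)=s(a\to b)\to s(b)$.

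By [GM, §§3–4], it suffices to check either identity for $b\le a$. It is also shown there that a type II state preserves order, that $\operatorname{Ker}s=s^{-1}(1)$ is a filter, and that $s$ is constant on the congruence classes of this filter.

The next proposition answers both open problems of [GM, §3]. It is elementary and may have been observed since, so I claim no priority for it.

**Proposition 8.1.** Every type II state $s:A\to A'$ is of type I and satisfies $s((a\to b)\to b)=s(a\vee b)$. The quotient $A/\operatorname{Ker}s$ is an MV-algebra.

*Proof.* Put $c=(a\to b)\to b$. Then $c\ge a\vee b$ and $c\to b=a\to b$. Hence
$$s(c)=s(c\to b)\to s(b)=s(a\vee b).$$
Since $a\to b\ge b$, it follows that
$$s(a\to b)=s(c)\to s(b)=s(a\vee b)\to s(b),$$
so $s$ is of type I. Therefore $s(c\to(a\vee b))=s(c)\to s(a\vee b)=1$. The quotient thus satisfies $(a\to b)\to b=a\vee b$, which characterizes MV-algebras. ∎

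Between MV-algebras, a type II state consequently satisfies $s(1-a+b)=1-s(a)+s(b)$ for $b\le a$, so it is additive. Conversely, a unital additive map satisfies the type II identity for $b\le a$ by direct substitution. Hence the internal states of an MV-algebra are precisely its type II states that are retractions onto subalgebras.

**Corollary 8.2.** Let $\mathsf C$ be any variety of residuated lattices containing the MV-algebras, such as all residuated lattices, the MTL-algebras or the BL-algebras. Equip its members with type II states $\sigma$ that retract onto subalgebras. A quasi-identity whose equations have the form $\sigma(t)=\sigma(t')$ holds in all these algebras if and only if it holds in $\mathsf{SMV}$. This theory of probability assertions is therefore decidable, and incomplete for real-valued Bosbach states.

*Proof.* The map $\sigma$ descends to $A/\operatorname{Ker}\sigma$, which is an SMV-algebra by Proposition 8.1 and the preceding paragraph. The quotient map is injective on $\sigma(A)$, so it preserves and reflects equations of the stated form. Conversely, every SMV-algebra belongs to the class. This proves the equivalence, and Theorem B gives decidability.

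If $\sigma(A)$ is a subalgebra of the standard MV-algebra, the quotient is a real model. So $\sigma(L(x,y)\to U(y,x))=\sigma1$ holds for all real-valued states. By Theorem A(1), it does not hold in general. ∎

**What is not proved.** The decision procedure for $\mathsf{SMV}$ comes with no explicit complexity bound. The results do not cover type I states that are not of type II, or the first-order Gaifman problem at the end of [GM].
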